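\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\zed}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Pk}{{\mathcal P}_k}
\DeclareMathOperator{\vol}{vol}
\def\mmtrx#1#2#3#4{\begin{bmatrix} #1 & #2 \\ #3 & #4\end{bmatrix}}

\title[Pseudomoments and multiplicative pseudomagic squares]
{Pseudomoments of the zeta-function and multiplicative pseudomagic squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the Conrey--Gamburd formula, with
its error term, for the even moments of partial sums of the Riemann
zeta-function on the critical line. The moment is written as a harmonic
sum over integer matrices. M\"obius inversion then produces the
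arithmetic factor, and a tiling by boxes produces the volume of the
polytope of substochastic matrices.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Moments and pseudomoments}

Let $k$ be a positive integer. The mean value of
$|\zeta(\frac12+it)|^{2k}$ over $[0,T]$ was found asymptotically by
Hardy and Littlewood for $k=1$ and by Ingham for $k=2$; see
\cite[Chapter VII]{Ti}. For general $k$, Keating and Snaith \cite{KS}
predict the asymptotic value $a_kg_k(\log T)^{k^2}$, where $g_k$ comes
from random unitary matrices and
\begin{equation}\label{e:af}
a_k=\prod_p\Bigl(1-\frac1p\Bigr)^{k^2}
\sum_{\nu=0}^{\infty}\frac{d_k(p^\nu)^2}{p^\nu}.
\end{equation}
Here $d_k$ is the $k$-fold divisor function, so $d_k(p^\nu)$ counts
the vectors in $\zed_{\ge0}^k$ with sum $\nu$.

Conrey and Gamburd \cite{CG} replaced $\zeta$ by a partial sum and
studied the \emph{pseudomoments}
\[
\M_k(X)=\lim_{T\to\infty}\frac1T\int_0^T
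\Bigl|\sum_{n\le X}\frac1{n^{\frac12+it}}\Bigr|^{2k}dt .
\]
For $r>0$ the mean value of $r^{it}$ is $1$ if $r=1$ and $0$
otherwise. Multiplying out therefore gives
\begin{equation}\label{e:sum}
\M_k(X)=\sum_{\substack{l_1\cdots l_k=m_1\cdots m_k\\ l_i,\,m_j\le X}}
\frac1{l_1\cdots l_k}.
\end{equation}
They showed that this sum obeys the predicted law, with the volume of a
polytope in place of $g_k$ (Theorem \ref{thm:main} below).

\subsection{Pseudomoments and complex integrals}

The proof in \cite{CG} turns \eqref{e:sum} into a $2k$-fold Perron
integral and factors $k^2$ zeta-functions out of the integrand. The
main term is extracted by an appeal to standard estimates for $\zeta$.
It is then identified with a count of \emph{pseudomagic squares}, that
is, of nonnegative integer matrices whose row and column sums obey a
common upper bound. Finally, Ehrhart's theorem converts the count into
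a volume.

Heap and Lindqvist \cite[\S2]{HL} shortened the last steps by
rescaling and truncating the same integral. They state the outcome as
an asymptotic equivalence, without an error term. Multiple Dirichlet
series also underlie the general theorems of de la Bret\`eche
\cite{dlB} and the evaluation of the unweighted version of
\eqref{e:sum} by Harper, Nikeghbali and Radziwi\l\l\ \cite{HNR}. The
main labour in such arguments is to control a multiple integral away
from the region that gives the main term.

\subsection{Row and column products}

The row products $l_i$ and column products $m_j$ of a $k\times k$
matrix of positive integers satisfy $l_1\cdots l_k=m_1\cdots m_k$.
Every solution arises in this way, possibly more than once. For example,
of the matrices
\[
\mmtrx2357,\qquad \mmtrx2112,\qquad \mmtrx1221,
\]
the first is the only one that gives $6\cdot35=10\cdot21$, while the
other two both give $2\cdot2=2\cdot2$.

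This parametrization is due to Vaughan and Wooley \cite[\S8]{VW}, who
select one matrix for each solution by taking successive greatest
common divisors. Granville and Soundararajan \cite[\S4]{GS} used it to
bound moments. Hofmann, Hoganson, Menon, Verreault and Zaman
\cite{HHMVZ}, following an outline of Gorodetsky, used it to obtain
asymptotics over $\mathbb F_q[t]$ as $q\to\infty$, a limit in which the
arithmetic factor tends to $1$. They note that the selected matrices
obey complicated coprimality conditions when $k>2$, and for fixed $q$
and general $k$ they use complex integrals. The harmonic sum over
\emph{all} matrices with bounded row and column products was evaluated
by Durkan and Page \cite[Lemma 2]{DP}, using repeated partial
summation, in their work on amplified moments of $\zeta$.

\subsection{The theorem of Conrey and Gamburd}

Our aim is a self-contained elementary proof of the main result of
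\cite{CG}. Let
\[
\Pk=\Bigl\{(x_{ij})\in\reals_{\ge0}^{k^2}\Bigm|
\text{every row sum and column sum is at most }1\Bigr\}.
\]

\begin{theorem}[Conrey and Gamburd]\label{thm:main}
Let $k$ be a positive integer and $\gamma_k=\vol(\Pk)$. For $X\ge2$ we
have
\[
\M_k(X)=a_k\gamma_k(\log X)^{k^2}+O_k\bigl((\log X)^{k^2-1}\bigr).
\]
\end{theorem}

The point of the proof is that the coprimality conditions need never be
written down. If the matrices are selected one prime at a time, in any
manner at all, then the selected set has a multiplicative indicator
function, and its local densities are automatically the factors of
\eqref{e:af}. Wintner's classical convolution method then applies (see
\cite{Us,To} for its form in several variables). We use no complex
integration, no estimates for $\zeta$ and no Ehrhart theory, and none
of the results cited above is assumed.

In section \ref{sec:ps} we obtain $\gamma_k$ by reading a harmonic sum
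as a volume. In section \ref{sec:proof} we deduce the theorem. Section
\ref{sec:gen} treats partial sums of unequal lengths.

\section{Multiplicative pseudomagic squares}\label{sec:ps}

The letters $N,D,Q$ denote $k\times k$ matrices of positive integers.
We write $D\circ Q$ for the entrywise product, $|N|$ for the product of
all entries of $N$, and $h(N)$ for the largest of its $2k$ row and
column products. The matrices with $h(N)\le X$ are thus the
multiplicative analogues of pseudomagic squares. Put $L=\log X$ and
\[
S_D(X)=\sum_{Q:\ h(D\circ Q)\le X}\frac1{|Q|}.
\]

\begin{proposition}\label{p:vol}
For every $X\ge1$ and every $D$,
\[
\bigl|S_D(X)-\gamma_kL^{k^2}\bigr|
\le k^2\gamma_k\,(L+k)^{k^2-1}\,(k+\log|D|).
\]
\end{proposition}

\begin{proof}
Cut $[0,\infty)$ into consecutive half-open intervals
$I_1,I_2,I_3,\dots$ of lengths $1,\frac12,\frac13,\dots$. The usual
bounds for harmonic sums give $I_q\subset[\log q,\,1+\log q]$. The
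boxes $I_Q=\prod_{i,j}I_{q_{ij}}$ tile $\reals_{\ge0}^{k^2}$, and $I_Q$
has volume $1/|Q|$. So $S_D(X)$ is exactly the volume of the union $U$
of the boxes with $h(D\circ Q)\le X$.

For $x\in\reals_{\ge0}^{k^2}$ let $\|x\|$ be its largest row or column
sum. If $x\in I_Q$, then $\log h(Q)\le\|x\|\le\log h(Q)+k$. Since
$h(Q)\le h(D\circ Q)\le|D|\,h(Q)$, it follows that
\begin{equation}\label{e:sand}
\{x:\|x\|\le L-\log|D|\}\subset U\subset\{x:\|x\|\le L+k\}.
\end{equation}
The first and last sets have volumes $\gamma_ku^{k^2}$ and
$\gamma_kv^{k^2}$, where $u=\max(0,L-\log|D|)$ and $v=L+k$. Both
$S_D(X)$ and $\gamma_kL^{k^2}$ lie between these two numbers, which
differ by at most $k^2\gamma_kv^{k^2-1}(v-u)$.
\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

The letters $A,B$ denote $k\times k$ matrices of nonnegative integers,
and $s(A)$ is the sum of the entries of $A$.

If $\alpha,\beta\in\zed_{\ge0}^k$ have the same sum $\nu$, then some
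$A$ has row sums $\alpha$ and column sums $\beta$. Indeed, split a set
of $\nu$ elements into parts of sizes $\alpha_i$, split it again into
parts of sizes $\beta_j$, and take the sizes of the intersections.
Choose one such matrix for each pair $(\alpha,\beta)$, and let $\R$ be
the set of chosen matrices. Then
\begin{equation}\label{e:count}
\#\{A\in\R: s(A)=\nu\}=d_k(p^\nu)^2 .
\end{equation}
For $\nu=0,1$ this number is $1,k^2$, so $\R$ contains every $A$ with
$s(A)\le1$.

Let $v_p(N)$ be the matrix of exponents of the prime $p$ in the entries
of $N$, and put $f(N)=\prod_p\mathbf 1_{\R}(v_p(N))$. To prescribe the
row and column products of $N$ is to prescribe the row and column sums
of every $v_p(N)$. Hence for each solution of
$l_1\cdots l_k=m_1\cdots m_k$ there is exactly one $N$ with row
products $l_i$, column products $m_j$ and $f(N)=1$. Thus \eqref{e:sum}
becomes
\begin{equation}\label{e:mat}
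\M_k(X)=\sum_{h(N)\le X}\frac{f(N)}{|N|}.
\end{equation}

We now apply M\"obius inversion to $f$. With
$z^A=\prod_{i,j}z_{ij}^{a_{ij}}$, define integers $c(A)$ by
\begin{equation}\label{e:c}
\sum_Ac(A)z^A=\prod_{i,j}(1-z_{ij})\sum_{A\in\R}z^A .
\end{equation}
The product has $2^{k^2}$ terms, so $|c(A)|\le2^{k^2}$. The last sum
begins $1+\sum_{i,j}z_{ij}$, so $c(0)=1$, and $c(A)=0$ when $s(A)=1$.
Put $g(D)=\prod_pc(v_p(D))$. Dividing \eqref{e:c} by
$\prod(1-z_{ij})$ gives $\mathbf 1_{\R}(A)=\sum_{B\le A}c(B)$, where
the inequality is entrywise. Multiplying over the primes, we get
$f(N)=\sum_{D\circ Q=N}g(D)$. By \eqref{e:mat},
\begin{equation}\label{e:conv}
\M_k(X)=\sum_D\frac{g(D)}{|D|}\,S_D(X).
\end{equation}

At most $(\nu+1)^{k^2}$ matrices have $s(A)=\nu$, so the properties of
$c$ just noted give
\begin{equation}\label{e:abs}
\sum_D\frac{|g(D)|}{|D|^{2/3}}
=\prod_p\sum_A\frac{|c(A)|}{p^{2s(A)/3}}
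=\prod_p\bigl(1+O_k(p^{-4/3})\bigr)<\infty .
\end{equation}
In particular $\sum_D g(D)/|D|$ converges absolutely and equals its
Euler product. Setting every $z_{ij}=1/p$ in \eqref{e:c} and using
\eqref{e:count}, we find
\begin{equation}\label{e:ak}
\sum_D\frac{g(D)}{|D|}
=\prod_p\Bigl(1-\frac1p\Bigr)^{k^2}
\sum_{\nu=0}^\infty\frac{d_k(p^\nu)^2}{p^\nu}=a_k .
\end{equation}
Proposition \ref{p:vol} holds for every $D$, so we may insert it in
\eqref{e:conv}. Together with \eqref{e:ak} it yields
\[
\bigl|\M_k(X)-a_k\gamma_kL^{k^2}\bigr|
\le k^2\gamma_k(L+k)^{k^2-1}\sum_D\frac{|g(D)|\,(k+\log|D|)}{|D|}.
\]
The series does not depend on $X$, and it converges by \eqref{e:abs}.
Since $L+k=O_k(L)$ for $X\ge2$, Theorem \ref{thm:main} is proved.
\qed

\medskip

For example, when $k=2$ we may take $\R=\{A: a_{12}a_{21}=0\}$. Then
$f(N)=1$ says that $n_{12}$ and $n_{21}$ are coprime, the series
\eqref{e:c} is $1-z_{12}z_{21}$, and \eqref{e:ak} reads
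$a_2=\sum_d\mu(d)/d^2=6/\pi^2$.

We remark that the substitution $z_{ij}=p^{-1-u_i-v_j}$ turns
\eqref{e:c} into the factor at $p$ of the Euler product
$G(\mathbf u,\mathbf v)$ of \cite{CG}. Thus \eqref{e:conv} expresses
their factorization at the level of coefficients, where the inclusions
\eqref{e:sand} replace the analysis of the integral.

\section{Generalizations}\label{sec:gen}

The same argument gives the formula for unequal lengths stated in
\cite[\S4]{CG}, with an error term that is uniform in the lengths. For
$\lambda\in\reals^k$, consider the nonnegative real $k\times k$
matrices whose $i$-th row sum and $i$-th column sum are at most
$\lambda_i$ for each $i$. Let $V(\lambda)$ be the volume of this set
and $G_k(\lambda)$ the number of its integer points.

\begin{theorem}
Let $X\ge2$, let $1\le X_1,\dots,X_k\le X$, and put
$\lambda_i=\log X_i$. Then
\[
\lim_{T\to\infty}\frac1T\int_0^T\prod_{j=1}^k
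\Bigl|\sum_{n\le X_j}\frac1{n^{\frac12+it}}\Bigr|^2dt
=a_kV(\lambda)+O_k\bigl((\log X)^{k^2-1}\bigr).
\]
The same holds with $G_k(\lambda)$ in place of $V(\lambda)$.
\end{theorem}

\begin{proof}
Replace the condition $h\le X$ throughout by the condition that the
$i$-th row product and $i$-th column product be at most $X_i$ for each
$i$. The limit is then given by \eqref{e:conv}, with the same $g$. The
argument for \eqref{e:sand}, applied to each row and column, gives
\[
V(\lambda-\log|D|)\le S_D\le V(\lambda+k),
\]
where the shifts act on every coordinate. A point counted in the upper
volume but not in the lower one lies in $[0,L+k]^{k^2}$, and one of its
$2k$ row and column sums lies in a prescribed interval of length
$k+\log|D|$. Integrating first over one entry of that row or column, we
obtain
\[
V(\lambda+k)-V(\lambda-\log|D|)\le2k\,(L+k)^{k^2-1}(k+\log|D|).
\]
This bounds $|S_D-V(\lambda)|$, and we sum over $D$ as in section
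\ref{sec:proof}. Finally, tiling by unit cubes gives
$V(\lambda)\le G_k(\lambda)\le V(\lambda+k)$. The last display with
$|D|=1$ therefore shows that $G_k(\lambda)=V(\lambda)+O_k(L^{k^2-1})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dlB} R. de la Bret\`eche, \emph{Estimation de sommes multiples
de fonctions arithm\'etiques}, Compositio Math. \textbf{128} (2001),
261--298.

\bibitem{CG} B. Conrey and A. Gamburd, \emph{Pseudomoments of the
Riemann zeta-function and pseudomagic squares}, J. Number Theory
\textbf{117} (2006), 263--278; arXiv:math/0307213.

\bibitem{DP} B. Durkan and T. Page, \emph{Amplified moments of the
Riemann zeta function}, arXiv:2606.27323.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{Large character
sums}, J. Amer. Math. Soc. \textbf{14} (2001), 365--397.

\bibitem{HNR} A. J. Harper, A. Nikeghbali and M. Radziwi\l\l, \emph{A
note on Helson's conjecture on moments of random multiplicative
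functions}, arXiv:1505.01443.

\bibitem{HL} W. Heap and S. Lindqvist, \emph{Moments of random
multiplicative functions and truncated characteristic polynomials},
Q. J. Math. \textbf{67} (2016), 683--714. We refer to the version
arXiv:1505.03378.

\bibitem{HHMVZ} M. C. E. Hofmann, A. Hoganson, S. Menon, W. Verreault
and A. Zaman, \emph{Moments of random multiplicative functions over
function fields}, arXiv:2408.08309.

\bibitem{KS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory
and $\zeta(1/2+it)$}, Comm. Math. Phys. \textbf{214} (2000), 57--89.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann
Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\bibitem{To} L. T\'oth, \emph{Multiplicative arithmetic functions of
several variables: a survey}, arXiv:1310.7053.

\bibitem{Us} N. Ushiroya, \emph{Mean-value theorems for multiplicative
arithmetic functions of several variables}, Integers \textbf{12}
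(2012), 989--1002.

\bibitem{VW} R. C. Vaughan and T. D. Wooley, \emph{On a certain nonary
cubic form and related equations}, Duke Math. J. \textbf{80} (1995),
669--735.

\end{thebibliography}

\end{document}
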